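\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Wandering domains with bounded geometry]{Wandering domains with bounded geometry\\ characterize the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\Sph{{\mathbb S}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cU{{\mathcal U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
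\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
If a $\mathcal C^1$-diffeomorphism of a closed manifold of dimension at least two permutes a dense collection of wandering domains with bounded geometry, then the manifold is a topological sphere and the diffeomorphism has north--south or parabolic dynamics. The conclusion fails on every closed manifold for everywhere differentiable bi-Lipschitz maps, and also when the geometry of the domains degenerates arbitrarily slowly. Bi-Lipschitz homeomorphisms of tori of Denjoy type with round wandering domains are constructed as well, which disproves a conjecture of S.~Merenkov.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent
This paper originates in the following question of F.~Kwakkel and V.~Markovic.

\begin{question}\cite[Question~1]{KM10}\label{Q:KM}
Can a $\mathcal C^1$-diffeomorphism of a closed surface have positive topological entropy and permute a dense collection of wandering domains with bounded geometry?
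\end{question}

They ruled this out in the class $\mathcal C^{1+\alpha}$, $\alpha>0$. S.~Merenkov \cite[Theorem~1.4]{Me24} then proved that on a closed oriented surface of positive genus no $\mathcal C^1$-diffeomorphism permutes such a collection, whatever its entropy. His proof uses the Beltrami equation, the Nielsen--Thurston classification and quadratic differentials, so it is confined to dimension two. It also leaves out the sphere, where such diffeomorphisms exist. Here we treat all closed manifolds, spheres included.

A \emph{closed manifold} $M$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge2$ and not necessarily orientable. Its volume measure is denoted by $\sigma$.

\begin{definition}
A collection of domains is a non-empty family $\cD$ of pairwise disjoint, non-empty, connected open subsets of $M$. It is dense in an open set if the closure of its union contains that set. A homeomorphism $f$ permutes $\cD$ if $D\mapsto f(D)$ is a bijection of $\cD$. A domain $D$ is then periodic if $f^m(D)=D$ for some $m\ge1$, and wandering otherwise.
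\end{definition}

\begin{definition}
A collection $\cD$ has bounded geometry if there is $c>0$ such that
\begin{equation}\label{E:BG}
\sigma(D)\ge c\,(\diam D)^n,\quad D\in\cD.
\end{equation}
\end{definition}

More is required in \cite{KM10,Me24}. There each domain is the interior of its closure, the closures are pairwise disjoint and contractible in $M$, and for a fixed $\beta$ each $D$ satisfies
\begin{equation}\label{E:Balls}
B(p,r)\subseteq D\subseteq B(p,\beta r)\quad\text{for some } p \text{ and } r,
\end{equation}
which implies \eqref{E:BG}. We call a collection \emph{regular} if it consists of the interiors of pairwise disjoint smooth closed balls and satisfies \eqref{E:Balls} with a fixed $\beta$. Regular collections meet all these requirements. Our main result is the following theorem.

\begin{theorem}\label{T:Main}
Let $M$ be a closed $n$-manifold, and let $f\in\Diff^1(M)$ permute a collection of wandering domains with bounded geometry. Suppose that the collection is dense in $M$, or merely in a neighborhood of one non-wandering point of $f$. Then:

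\noindent{\rm(1)} $M$ is homeomorphic to $\Sph^n$, and the collection is dense in $M$.

\noindent{\rm(2)} There are fixed points $a,b$, possibly equal, such that, as $m\to+\infty$, $f^m\to a$ locally uniformly in $M\setminus\{b\}$ and $f^{-m}\to b$ locally uniformly in $M\setminus\{a\}$. In particular, $f$ has zero topological entropy.

\noindent{\rm(3)} If $a\ne b$, or if $n=2$, then $f$ is topologically conjugate to a M\"obius transformation, possibly orientation reversing.
\end{theorem}

We do not know whether (3) holds when $a=b$ and $n\ge3$. The list of manifolds, on the other hand, can be determined exactly, and it includes exotic spheres.

\begin{corollary}\label{C:List}
A closed $n$-manifold carries a $\mathcal C^1$-diffeomorphism permuting a dense collection of wandering domains with bounded geometry if and only if it is the union of two open sets diffeomorphic to $\R^n$. For $n\ne4$ this means that it is homeomorphic to $\Sph^n$. The diffeomorphism can be chosen smooth and the collection regular.
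\end{corollary}

Under mild topological assumptions, a single wandering domain already forces $M$ to be a sphere. An \emph{open cell} is an open subset of $M$ homeomorphic to $\R^n$.

\begin{theorem}\label{T:One}
Let $f\in\Diff^1(M)$ permute a dense collection of domains with bounded geometry. Assume that the closures of the domains are pairwise disjoint, and that each closure lies in an open cell and has connected complement. If some domain is wandering, then $M$ is homeomorphic to $\Sph^n$ and at most one domain is periodic. Thus on every other closed manifold all the domains are periodic.
\end{theorem}

The next theorem shows that continuity of the derivative and the uniform bound on the geometry are both needed, on every manifold. In particular, Question~\ref{Q:KM} has a positive answer for diffeomorphisms that are only everywhere differentiable.

\begin{theorem}\label{T:Sharp}
Let $M$ be any closed manifold.

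\noindent{\rm(1)} There is a bi-Lipschitz homeomorphism $f$ of $M$ with positive entropy, such that $f$ and $f^{-1}$ are differentiable at every point and $f$ permutes a dense regular collection of wandering domains.

\noindent{\rm(2)} Let $\omega(t)\to\infty$ as $t\to0$. There is $f\in\Diff^\infty(M)$ with positive entropy that permutes a dense collection of wandering domains. The domains are the interiors of pairwise disjoint smooth closed balls, and each $D$ satisfies \eqref{E:Balls} with $\beta=\omega(\diam D)$.
\end{theorem}

The earlier results known to us in dimensions $n\ge3$ concern homeomorphisms of $\T^n=\R^n/\Z^n$ of \emph{Denjoy type}. These are semi-conjugate, but not conjugate, to a minimal translation, by a map homotopic to the identity with countably many non-trivial fibers. For such maps, round wandering domains were excluded by A.~Norton and D.~Sullivan \cite{NS96} in the class $\mathcal C^3$ for $n=2$, by A.~Navas \cite{Na18} in the class $\mathcal C^{n+1}$, and by Merenkov \cite{Me19} in the class $\mathcal C^1$. Merenkov also excluded bounded geometry for quasiconformal maps of Denjoy type whose minimal set has measure zero \cite[Theorem~1.3]{Me21}; Remark~\ref{R:QC} below extends this to all closed manifolds. He conjectured \cite[Conjecture~4.1]{Me19} that no quasiconformal map of Denjoy type has uniform quasiballs as its wandering domains. This conjecture is false.

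\begin{theorem}\label{T:Denjoy}
Let $n\ge2$ and $\epsilon>0$. For almost every $\tau\in\T^n$ there are a $(1+\epsilon)$-bi-Lipschitz homeomorphism $f$ of $\T^n$ and a continuous map $\pi\colon\T^n\to\T^n$, both homotopic to the identity, with the following properties. We have $\pi\circ f=\pi+\tau$, each fiber $\pi^{-1}(k\tau)$, $k\in\Z$, is a non-degenerate closed Euclidean ball, and all other fibers are points. The interiors of these balls form a dense collection of wandering domains.
\end{theorem}

Theorem~\ref{T:Main} is modeled on J.~Lelong-Ferrand's characterization of the sphere by non-compactness of its conformal group \cite{LF71}, and its part (2) is the convergence property of F.~Gehring and G.~Martin \cite{GM87}. In our setting the iterates of $f$ have no uniform dilatation bound inside the domains. As in \cite{Me21,Me24}, we handle this with O.~Schramm's transboundary method \cite{Sch95}. The additional observation is that a high iterate pulls the finitely many large domains back to tiny ones, which can be avoided at almost no cost in modulus. This replaces the extremal distributions and the surface theory of \cite{Me24}.

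Section~\ref{S:Dil} bounds the dilatation outside the domains, and Section~\ref{S:TB} contains the modulus argument. Theorems~\ref{T:Main} and~\ref{T:One} are proved in Sections~\ref{S:Conv} and~\ref{S:Mob}. Corollary~\ref{C:List} and Theorem~\ref{T:Sharp} are proved in Section~\ref{S:Ex}, and Theorem~\ref{T:Denjoy} in Section~\ref{S:Den}.

\section{Dilatation on the residual set}\label{S:Dil}

\noindent
In Sections~\ref{S:Dil}--\ref{S:Mob} we fix a collection $\cD$ satisfying \eqref{E:BG}, and we write $d_D=\diam D$. Since the domains are disjoint,
\begin{equation}\label{E:Sum}
\sum_{D\in\cD}d_D^n\le\sigma(M)/c<\infty.
\end{equation}
In particular, the diameters of the iterates of a wandering domain tend to zero. Let
$$
U=\Int\overline{\textstyle\bigcup_{D\in\cD}D},\qquad S=U\setminus\bigcup_{D\in\cD}\overline D.
$$
We call $S$ the \emph{residual set}. Every homeomorphism permuting $\cD$ preserves $U$ and $S$. The following lemma is a version of \cite[Lemma~2.3]{KM10}. We write $J_h$ for the Jacobian of $h$.

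\begin{lemma}\label{L:Dil}
If $h\in\Diff^1(M)$ permutes $\cD$, then $\|Dh\|^n\le c^{-n-1}|J_h|$ at every point of $S$.
\end{lemma}

\begin{proof}
Let $x\in S$. Each neighborhood of $x$ meets infinitely many domains, so there are $D_i\in\cD$ that shrink to $x$. Let $d_i=\diam D_i$. We use normal coordinates at $x$ and at $h(x)$, and put $A=Dh(x)$. Choose a unit vector $v$ such that $|Az|\ge\|A\|\,|\langle z,v\rangle|$ for all $z$.

The width of $D_i$ in every direction is at most $(1+o(1))d_i$. So by \eqref{E:BG} its width in the direction $v$ is at least $(c-o(1))d_i$. Since $h$ is $\mathcal C^1$, we have $h(y)-h(z)=A(y-z)+o(d_i)$ uniformly for $y,z\in D_i$. Therefore
$$
\diam h(D_i)\ge(c\|A\|-o(1))d_i,\qquad \sigma(h(D_i))\le(|\det A|+o(1))d_i^n.
$$
Now apply \eqref{E:BG} to $h(D_i)$ and let $i\to\infty$.
\end{proof}

A homeomorphism $h$ of $M$ is \emph{quasiconformal} if $h\in W^{1,n}$ and $\|Dh\|^n\le K'|J_h|$ almost everywhere, for some $K'$. We call $h$ \emph{$K$-admissible} if it is quasiconformal, permutes $\cD$, and satisfies $\|Dh\|^n\le K|J_h|$ almost everywhere on $S$. For such $h$ and a smooth function $u$, the change of variables formula gives
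\begin{equation}\label{E:Energy}
\int_S|\nabla(u\circ h)|^n\,d\sigma\le K\int_M|\nabla u|^n\,d\sigma.
\end{equation}

\begin{remark}\label{R:QC}
The proofs of Theorem~\ref{T:Main}\,{\rm(1),\,(2)} and of Theorem~\ref{T:One} use only that all $f^m$, $m\in\Z$, are $K$-admissible with the same $K$. These results therefore hold for every quasiconformal $f$ with this property, and in particular for every quasiconformal $f$ when $\sigma(S)=0$.
\end{remark}

\begin{remark}
For the collections considered in \cite{KM10}, vanishing of the entropy alone has a shorter proof. Invariant measures live on the complement of the domains, where the dilatation bound makes all Lyapunov exponents equal. One then applies Ruelle's inequality \cite{Ru78} to $f$ and to $f^{-1}$.
\end{remark}

\section{Transboundary estimates}\label{S:TB}

\noindent
The \emph{modulus} $\Mod\Gamma$ of a curve family $\Gamma$ is the infimum of $\int\rho^n\,d\sigma$ over all Borel functions $\rho\ge0$ such that $\int_\gamma\rho\,ds\ge1$ for each locally rectifiable $\gamma\in\Gamma$. It is monotone and subadditive. We use three standard facts; see \cite{Va71,He01}.

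\smallskip
\noindent(M1) Let $F$ and $Q$ be disjoint small closed balls in a connected open set $V$, and let $r>0$. There is $\mu>0$ such that, for each continuum $\alpha\subseteq Q$ with $\diam\alpha\ge r$, the curves that join $\alpha$ to $F$ in $V$ have modulus at least $\mu$. Indeed, $F\cup Q$ lies in a smoothly embedded closed ball in $V$, and Euclidean balls have the Loewner property.

\noindent(M2) For fixed $\delta>0$, the modulus of the curves of diameter at least $\delta$ that meet a ball of radius $\eta$ tends to zero as $\eta\to0$, uniformly in the center.

\noindent(M3) For $a\in M$ and $s,\theta>0$ there is a smooth function $u$, supported in $B(a,s)$ and equal to $1$ near $a$, with $\int|\nabla u|^n\,d\sigma<\theta$.
\smallskip

The following proposition is the heart of the paper. Its last alternative in (ii) is needed only for Theorem~\ref{T:One}.

\begin{proposition}\label{P:Key}
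Let $(h_j)$ be a sequence of $K$-admissible maps, let $V\subseteq U$ be connected and open, and let $a\in M$. Assume that

\noindent{\rm(i)} $h_j\to a$ uniformly on some non-empty open subset of $V$;

\noindent{\rm(ii)} for each $D\in\cD$, either $\diam h_j^{-1}(D)\to0$, or else $h_j(D)=D$ for all large $j$ and at least one of $a\notin\overline D$, $\overline D\cap V=\emptyset$ holds.

\noindent Then one of the following is true.

\noindent{\rm(A)} $h_j\to a$ locally uniformly in $V$.

\noindent{\rm(B)} There are $b\in V$ and a subsequence along which $h_j\to a$ locally uniformly in $M\setminus\{b\}$ and $h_j^{-1}\to b$ locally uniformly in $M\setminus\{a\}$.
\end{proposition}

\subsection{Auxiliary lemmas}
We start with a transboundary upper gradient inequality; compare \cite{Nt22}.

\begin{lemma}\label{L:UG}
Let $v\in W^{1,n}(M)$ be continuous. For all rectifiable curves $\gamma$ in $U$ outside a family of modulus zero,
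\begin{equation}\label{E:UG}
\osc_\gamma v\le\int_{\gamma\cap S}|\nabla v|\,ds+\sum_{D\colon\overline D\cap\gamma\ne\emptyset}\osc_D v.
\end{equation}
If $v$ is $\mathcal C^1$, no curve has to be excluded.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arc length. By Fuglede's theorem \cite[\S28]{Va71}, outside a family of modulus zero the function $v\circ\gamma$ is absolutely continuous and $|(v\circ\gamma)'|\le|\nabla v|\circ\gamma$ almost everywhere. Then the measure of $v(\gamma\cap S)$ is at most the integral in \eqref{E:UG}. The interval $v(\gamma)$ is covered by this set and by the sets $v(\overline D)$ with $\overline D\cap\gamma\neq\emptyset$.
\end{proof}

Next we turn \eqref{E:UG} into a bound for the usual modulus, as in \cite[Section~3]{Me24}.

\begin{lemma}\label{L:Mod}
Let $h$ be $K$-admissible, let $u$ be a smooth $L$-Lipschitz function, and let $\cF\subseteq\cD$. Let $\Gamma$ be a family of curves in $U$ of diameter at least $\delta>0$. Suppose that each $\gamma\in\Gamma$ satisfies $\osc_\gamma(u\circ h)\ge1$ and avoids $h^{-1}(\overline D)$ for every $D\in\cF$ on which $u$ is non-constant. Then
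$$
\Mod\Gamma\le C\Big(\int_M|\nabla u|^n\,d\sigma+L^n\sum_{D\notin\cF}d_D^n\Big),
$$
where $C$ depends only on $M$, $c$, $K$ and $\delta$.
\end{lemma}

\begin{proof}
Let $B_D$ be a ball of radius $2d_D$ centered at a point of $D$. We first recall B.~Bojarski's inequality \cite{Bo88} in the form
\begin{equation}\label{E:Boj}
\int_M\Big(\sum_D\frac{t_D}{d_D}\chi_{B_D}\Big)^n d\sigma\le C\sum_D t_D^n,\qquad t_D\ge0.
\end{equation}
To see it, let $\varphi\ge0$ have norm $1$ in $L^{n/(n-1)}$, and let $\varphi^*$ be its uncentered maximal function. Since $\sigma(B_D)\le C\sigma(D)$, we have $\int_{B_D}\varphi\le C\int_D\varphi^*$. As the domains are disjoint, H\"older's inequality and the maximal theorem give
$$
\sum_D\frac{t_D}{d_D}\int_{B_D}\varphi\le C\Big(\sum_D\frac{t_D^n}{d_D^n}\,\sigma(D)\Big)^{1/n}\le C\Big(\sum_Dt_D^n\Big)^{1/n}.
$$
Now \eqref{E:Boj} follows by duality.

Put $t_D=0$ if $h(D)\in\cF$, and $t_D=L\diam h(D)$ otherwise. If $\gamma\in\Gamma$ meets $\overline D$, then $\osc_D(u\circ h)\le t_D$. Moreover, the length of $\gamma$ in $B_D$ is then at least $\min\{d_D,\delta\}\ge d_D\,\delta/\diam M$. By Lemma~\ref{L:UG}, the function
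$$
\rho=|\nabla(u\circ h)|\chi_S+\frac{\diam M}{\delta}\sum_D\frac{t_D}{d_D}\chi_{B_D}
$$
satisfies $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$ outside a family of modulus zero. It remains to apply \eqref{E:Energy} and \eqref{E:Boj}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:Key}}
Suppose that (A) fails. After passing to a subsequence, there are $\varepsilon_0>0$ and points $x_j\to b\in V$ with $h_j(x_j)\notin B(a,\varepsilon_0)$. By (i) there is a small closed ball $F\subset V\setminus\{b\}$ on which $h_j\to a$ uniformly. We claim that for all sufficiently small $\varepsilon\in(0,\varepsilon_0)$ and $r>0$,
\begin{equation}\label{E:Claim}
E_j:=h_j^{-1}\big(M\setminus B(a,\varepsilon)\big)\subseteq B(b,r)\quad\text{for all large } j.
\end{equation}
This inclusion is equivalent to $h_j(M\setminus B(b,r))\subseteq B(a,\varepsilon)$, so the claim gives (B).

Let $Q=\overline{B(b,r)}$, where $r$ is so small that $Q\subset V\setminus F$. Suppose that \eqref{E:Claim} fails for infinitely many $j$, and consider only those $j$. The set $E_j$ is path connected and contains $x_j$. So for large $j$ it contains a continuum $\alpha_j\subseteq Q$ of diameter at least $r/2$. Let $\Gamma_j$ be the family of curves that join $\alpha_j$ to $F$ in $V$. These curves have diameter at least $\delta=\dist(F,Q)>0$, and (M1) gives
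$$
\Mod\Gamma_j\ge\mu>0
$$
with $\mu$ independent of $j$.

Let $\theta>0$. We make four choices, in this order. First, by (M2), choose $\eta>0$ such that the curves of diameter at least $\delta$ that meet $B(a,\eta)$ have modulus less than $\theta$. Second, since only finitely many domains have diameter at least $\eta/2$, choose $s<\min\{\varepsilon,\eta/2\}$ so small that
\begin{equation}\label{E:Near}
a\notin\overline D\ \text{ and }\ D\cap B(a,s)\ne\emptyset\quad\Longrightarrow\quad\overline D\subset B(a,\eta).
\end{equation}
Third, choose $u$ as in (M3), and let $L$ be its Lipschitz constant. Finally, by \eqref{E:Sum}, choose a finite set $\cF\subseteq\cD$ with $L^n\sum_{D\notin\cF}d_D^n<\theta$.

Let $\Gamma_j'$ consist of the curves in $\Gamma_j$ that meet $h_j^{-1}(\overline D)$ for some $D\in\cF$ on which $u$ is non-constant. If $\diam h_j^{-1}(D)\to0$, then by (M2) the modulus of the curves in $\Gamma_j$ that meet $h_j^{-1}(\overline D)$ tends to zero. For each of the remaining $D$, conditions (ii) and \eqref{E:Near} show that for large $j$ the set $h_j^{-1}(\overline D)=\overline D$ either misses $V$ or lies in $B(a,\eta)$. Since $\cF$ is finite,
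$$
\limsup_{j\to\infty}\Mod\Gamma_j'\le\theta.
$$

For large $j$ the function $u\circ h_j$ equals $1$ on $F$ and $0$ on $\alpha_j$. So Lemma~\ref{L:Mod} gives $\Mod(\Gamma_j\setminus\Gamma_j')\le2C\theta$, where $C$ does not depend on $j$ or $\theta$. Hence $\mu\le(1+2C)\theta$, which is false for small $\theta$. This proves \eqref{E:Claim}. \qed

\section{Convergence dynamics}\label{S:Conv}

\noindent
We recall why \emph{a closed manifold that is the union of two open cells $V_1,V_2$ is homeomorphic to $\Sph^n$}. Take a closed coordinate ball $B\subset V_1$ whose interior contains the compact set $M\setminus V_2$. Then $M\setminus\Int B$ is a compact region in $V_2$ bounded by a bicollared sphere. It is a closed ball by the generalized Schoenflies theorem \cite{Br60}, and two balls glued along their boundaries form a sphere.

If (B) holds in Proposition~\ref{P:Key}, then for small $\varepsilon$ and $r$ and some $j$ we have
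\begin{equation}\label{E:Cells}
M=B(b,r)\cup h_j^{-1}(B(a,\varepsilon)),
\end{equation}
and so $M$ is homeomorphic to $\Sph^n$.

\subsection{Proof of Theorem~\ref{T:Main}, parts (1) and (2)}
By Lemma~\ref{L:Dil}, all iterates of $f$ are $K$-admissible with $K=c^{-n-1}$. Let $V$ be any component of $U$, and let $h_j=f^{m_j}$ with $|m_j|\to\infty$. Condition (ii) of Proposition~\ref{P:Key} holds because all domains are wandering. Some domain $D_0$ meets $V$, and $\diam h_j(D_0)\to0$. So (i) holds along a subsequence, for a suitable point $a$.

By assumption $U$ contains a non-wandering point $x$. Let $V$ be the component that contains $x$. There are $x_j\to x$ and $m_j\to+\infty$ with $f^{m_j}(x_j)\to x$. After passing to a subsequence, we can apply the proposition to both $(f^{m_j})$ and $(f^{-m_j})$. If (A) held for both, then both limits would equal $x$. For a small ball $B$ centered at $x$ and large $j$, each of the mutually inverse maps $f^{\pm m_j}$ would then send $B$ into a compact subset of $B$, which is impossible.

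So (B) holds for one of the two sequences, say $(h_j)$, and $M$ is a sphere. For each $y\ne a$ we have $h_j^{-1}(y)\to b\in U$, whence $y\in U$. Thus the collection is dense and $U=M$. This proves (1).

Now we may take $V=M$, and then (A) is impossible because the maps are surjective. Hence every sequence of integers tending to $+\infty$ has a subsequence $(m_j)$ such that $h_j=f^{m_j}$ satisfies (B), for some pair $(a,b)$. We show that this pair does not depend on the sequence.

Passing to the limit in $f(h_j(y))=h_j(f(y))$, where $y\ne b,f^{-1}(b)$, gives $f(a)=a$. Similarly $f(b)=b$. A fixed point other than $b$ must equal $a$, so $\{a,b\}$ is the set of all fixed points of $f$. If $a=b$, the pair is determined. If $a\ne b$, take a closed ball $B$ centered at $a$ with $b\notin B$, and $m\geq1$ with $f^m(B)\subset B$. Forward orbits of points of $B$ stay in the compact set $\bigcup_{0\le i<m}f^i(B)$, which does not contain $b$. So the pair $(b,a)$ cannot occur for any sequence tending to $+\infty$.

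It follows that the full sequences converge as stated in (2). The non-wandering set of $f$ is then $\{a,b\}$, and so the entropy is zero. \qed

\subsection{Proof of Theorem~\ref{T:One}}
Let $D_0$ be a wandering domain. Choose a subsequence $(h_j)$ of $(f^{j!})$ such that $h_j(D_0)$ shrinks to a point $a$. Each periodic domain is preserved by $h_j$ for large $j$. If some periodic domain $D_*$ has $a$ in its closure, then $D_*$ is unique, and we put $V=M\setminus\overline{D_*}$. Otherwise we put $V=M$. The set $V$ is connected and contains $D_0$, and Proposition~\ref{P:Key} applies.

In case (B) the manifold is a sphere by \eqref{E:Cells}. In case (A) we must have $V\ne M$. Let $V_1$ be an open cell containing $\overline{D_*}$. For small $\varepsilon$ and large $j$, the compact set $M\setminus V_1\subset V$ lies in the open cell $h_j^{-1}(B(a,\varepsilon))$. So $M$ is a sphere in this case too.

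In both cases a subsequence of $(h_j)$ converges to $a$ at all but at most one point of $V$. A periodic domain $D\subseteq V$ would therefore have $a\in\overline D$, contrary to the choice of $V$. Hence only $D_*$ can be periodic. \qed

\section{Conjugacy to M\"obius transformations}\label{S:Mob}

\noindent
Here we prove Theorem~\ref{T:Main}\,(3). We know that $U=M$ and that (2) holds.

\begin{lemma}\label{L:Hyp}
If $a\ne b$, then $A=Df(a)$ is linearly conjugate to $\lambda O$, where $O$ is orthogonal and $0<\lambda<1$.
\end{lemma}

\begin{proof}
If $b\in\overline D$, then $f^m(\overline D)$ contains $b$ as well as points that tend to $a$, although its diameter tends to zero. So $b$ lies in no $\overline D$, and by symmetry neither does $a$. Thus $a\in S$. Lemma~\ref{L:Dil} shows that the powers of $A/|\det A|^{1/n}$ form a bounded group, so this matrix is conjugate to an orthogonal one. It remains to prove that $|\det A|<1$.

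Let $u$ be a smooth function that equals $1$ on a closed ball $E$ centered at $a$ and vanishes near $b$. Every domain on which $u$ is non-constant meets the support of $\nabla u$, and only finitely many domains exceed any given diameter. So there is a compact set $N\subset M\setminus\{a,b\}$, of positive measure, that contains this support and all these domains.

For large $m$, the set $f^m(N)$ and the support of $v=u\circ f^{-m}$ lie well inside a fixed coordinate cube around $a$. On each segment that crosses the cube parallel to an axis and meets $f^m(E)$, the oscillation of $v$ is at least $1$. Integrate \eqref{E:UG} over these segments. We find that each projection of $f^m(E)$ to a coordinate hyperplane has $(n-1)$-dimensional measure at most
$$
C\int_{S\cap f^m(N)}|\nabla v|\,d\sigma+C\sum_{D\subseteq N}d_D\,(\diam f^m(D))^{n-1}\le C\,\sigma(f^m(N))^{(n-1)/n}.
$$
The last step uses H\"older's inequality, \eqref{E:Energy}, \eqref{E:Sum} and \eqref{E:BG}, and the constants do not depend on $m$. The Loomis--Whitney inequality \cite{LW49} states that the $(n-1)$st power of the volume of a set is at most the product of the measures of these $n$ projections. Hence
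\begin{equation}\label{E:Iso}
\sigma(f^m(E))\le C\,\sigma(f^m(N))\quad\text{for all large } m.
\end{equation}

Given $q$, choose $i_1,\dots,i_q\ge0$ such that the sets $f^{i_l}(N)$ are pairwise disjoint subsets of $E$. Since $f^m(N)$ shrinks to $a$,
$$
\sigma(f^m(E))\ge\sum_{l=1}^q\sigma\big(f^{i_l}(f^m(N))\big)=\Big(\sum_{l=1}^q|\det A|^{i_l}+o(1)\Big)\sigma(f^m(N))
$$
as $m\to\infty$. If $|\det A|\ge1$, this contradicts \eqref{E:Iso} once $q>C$.
\end{proof}

Suppose that $a\ne b$. By Lemma~\ref{L:Hyp} and the Hartman--Grobman theorem, there is a local homeomorphism $\phi$ at $a$ that conjugates $f$ to $\lambda O$. The formula $\phi=(\lambda O)^{-m}\circ\phi\circ f^m$ extends it to a homeomorphism of $M\setminus\{b\}$ onto $\R^n$. Setting $\phi(b)=\infty$ completes the conjugacy.

The case $a=b$, $n=2$ is classical; compare \cite{Ke34}. By (2), the group generated by $f$ acts freely and properly discontinuously on the plane $M\setminus\{a\}$. The quotient is a surface with infinite cyclic fundamental group, hence an open annulus or an open M\"obius band. So $f$ is conjugate to a translation or to a glide reflection. This completes the proof of Theorem~\ref{T:Main}. \qed

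\section{Examples with sinks and sources}\label{S:Ex}

\noindent
We call $g\in\Diff^\infty(M)$ a \emph{model} if it has a finite set $P$ of fixed points with the following two properties. Near each point of $P$ the map $g$ has the form $x\mapsto\lambda x$, $0<\lambda\ne1$, in some smooth chart. The open invariant set $W$ of all points of $M\setminus P$ whose forward and backward orbits both converge to points of $P$ is dense.

Near a point of $W$, every iterate of a model is one of finitely many diffeomorphisms followed by a contracting homothety in one of these charts. This has the following consequence.

\smallskip
\noindent$(*)$ For each compact set $Q\subset W$ there is $\beta$ such that, for $x\in Q$ and all small $r$, the iterates of $\overline{B(x,r)}$ are pairwise disjoint and have diameters at most $\beta r$, and their interiors satisfy \eqref{E:Balls} with the constant $\beta$.
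\smallskip

Dense collections are obtained by the following \emph{packing procedure}. Let $V_1,V_2,\dots$ be a basis for the topology of $M$. At step $i$, do nothing if $V_i$ meets a domain chosen earlier. Otherwise choose a small smooth closed ball in $V_i\cap W$ and add the interiors of all its iterates to the collection. The resulting domains are wandering, their closures are pairwise disjoint, and their union is dense.

\subsection{Proof of Corollary~\ref{C:List}}
Necessity follows from \eqref{E:Cells}, since manifolds that are $\mathcal C^1$-diffeomorphic are smoothly diffeomorphic. If $n\ne4$ and $M$ is homeomorphic to $\Sph^n$, then the complement of any point is diffeomorphic to $\R^n$, because the smooth structure on $\R^n$ is unique (see \cite{St62} for $n\ge5$). So the two conditions in the corollary agree for $n\neq4$.

Conversely, let $M=U_+\cup U_-$, with diffeomorphisms $\phi_\pm\colon U_\pm\to\R^n$. Choose $a\notin U_-$ and $b\notin U_+$, and normalize so that $\phi_+(a)=\phi_-(b)=0$. Write $B_\pm(t)=\phi_\pm^{-1}(B(0,t))$. Choose $R$ such that the two sets $B_\pm(R)$ cover $M$, and then $r<R$ such that $B_\pm(r)\cap B_\mp(2R)=\emptyset$. Let $g_\pm$ be a diffeomorphism supported in $B_\pm(2R)$ that acts on $B_\pm(R)$ as multiplication by $r/R$, and put $g=g_+\circ g_-^{-1}$.

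Then $g$ is a contracting homothety on $B_+(r)$, its inverse is a contracting homothety on $B_-(r)$, and $g(M\setminus B_-(r))\subseteq B_+(r)$. So $g$ is a model with $W=M\setminus\{a,b\}$, and all orbits in $W$ meet one compact set $Q\subset W$. In the packing procedure, use iterates of small balls centered in $Q$. By $(*)$ the resulting collection is regular. \qed

\subsection{Models with positive entropy}

\begin{lemma}\label{L:Model}
Every closed manifold carries a model with positive topological entropy.
\end{lemma}

\begin{proof}
Let $g_0$ be the time-one map of the gradient flow of a Morse function, for a metric that is Euclidean in Morse charts. It is a model, with $P$ the set of local extrema, because the stable and unstable manifolds of the other critical points have positive codimension. Let $B$ be a small closed coordinate ball centered at a sink.

Take Smale's horseshoe map of a disk into itself \cite[\S I.5]{Sm67}, multiply it by a contraction in the remaining $n-2$ variables, and round the corners of the domain. This gives an orientation preserving embedding $H\colon B\to\Int B$ with positive entropy. It has an attracting fixed point, near which it can be taken to be a homothety. The basin of this point is dense in $B$, and $\bigcap_{m\ge0}H^m(B)$ is nowhere dense. By the disk theorem \cite[Chapter~8]{Hi76}, there is a diffeomorphism $\psi$ supported in $\Int B$ with $\psi\circ g_0=H$ on $B$.

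Let $g=\psi\circ g_0$. Its forward orbits follow $g_0$ until they enter $B$, and follow $H$ afterwards. Its backward orbits, apart from those of a nowhere dense set of points, eventually lie outside $B$ and follow $g_0^{-1}$ there. Hence $g$ is a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sharp}\,{\rm(2)}]
Apply the packing procedure to the model from Lemma~\ref{L:Model}. At each step choose the center $x$ first, which determines $\beta$ in $(*)$. Then choose the radius $r$ so small that $\omega(t)\ge\beta$ for all $t\le\beta r$.
\end{proof}

\subsection{Differentiable examples}
Fix $\Lambda>1$, and let $\cU$ be the open set of matrices whose singular values lie in $(1/\Lambda,\Lambda)$. The function
$$
\Phi(A)=\max_{|v|=1}\big||Av|-1\big|
$$
is $1$-Lipschitz in the operator norm. The next lemma makes a map isometric near a point. The size of the perturbation is controlled by the decrease of $\Phi$.

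\begin{lemma}\label{L:Local}
Let $g$ be a smooth map of an open set $G\subseteq\R^n$ to $\R^n$ with $Dg\in\cU$. Let $x\in G$ and $\varepsilon>0$. For all small $\rho$ there is a smooth map $w\colon\R^n\to\R^n$, supported in $B(x,\rho)$, with $w(x)=0$ and $|w|\le\Lambda\rho$, such that $\tilde g=g+w$ is an isometry near $x$, $D\tilde g\in\cU$, and
\begin{equation}\label{E:Point}
|w(z)-w(y)|\le\big(\Phi(Dg(y))-\Phi(D\tilde g(y))+\varepsilon\big)|z-y|,\quad y\in G,\ z\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $x=g(x)=0$. Let $A=Dg(0)$, let $O$ be the orthogonal factor in its polar decomposition, and put $\varphi=\Phi(A)=\|A-O\|$. For $0\le t\le1$, the matrix $A_t=(1-t)A+tO$ lies in $\cU$ and satisfies $\Phi(A_t)=(1-t)\varphi$.

Let $\eta>0$ be small, and let $\rho$ be so small that $\|Dg-A\|\le\eta$ on $B=\overline{B(0,\rho)}\subset G$. Then $e(y)=Oy-g(y)$ is $(\varphi+\eta)$-Lipschitz on $B$. Choose a smooth non-increasing function $t(s)$, equal to $1$ near $0$ and to $0$ for $s\ge\rho/2$, with $|st'(s)|\le\eta$. Put $w(y)=t(|y|)e(y)$.

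On $B$ we have $\|D\tilde g(y)-A_{t(|y|)}\|\le C\eta$, where $C$ depends only on $\Lambda$. So $D\tilde g\in\cU$ if $\eta$ is small, and
$$
\Phi(Dg(y))-\Phi(D\tilde g(y))\ge t(|y|)\varphi-(C+1)\eta,\quad y\in G.
$$
Let $y,z\in B$, and write $\{y,z\}=\{p,q\}$ with $|p|\le|q|$. Then
$$
w(q)-w(p)=t(|q|)\big(e(q)-e(p)\big)+\big(t(|q|)-t(|p|)\big)e(p).
$$
We have $t(|q|)\le t(|y|)$ and $|t(|q|)-t(|p|)|\,|p|\le\eta|q-p|$. Therefore
$$
|w(z)-w(y)|\le(t(|y|)+\eta)(\varphi+\eta)|z-y|.
$$
The same bound holds for arbitrary $y$ and $z$, as one sees by replacing them with their nearest points in $B$. For small $\eta$ this gives \eqref{E:Point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sharp}\,{\rm(1)}]
Let $g$ be a model with positive entropy. Choose pairwise disjoint open sets $U_1,\dots,U_q$ with dense union, each relatively compact in a coordinate chart. We use these charts to regard them as subsets of $\R^n$. The union $G$ of the sets $G_{ij}=W\cap U_i\cap g^{-1}(U_j)$ is open and dense. Fix $\Lambda$ such that $Dg\in\cU$ on $G$.

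We construct maps $g_0=g,g_1,g_2,\dots$. The map $g_l=g_{l-1}+w_l$ is obtained from Lemma~\ref{L:Local}, with $\varepsilon=2^{-l}$, at a point of some $G_{ij}$. The perturbation is supported in a closed ball $B_l\subset G_{ij}$, which we take so small that its $g_{l-1}$-iterates are pairwise disjoint and
\begin{equation}\label{E:Flat}
\dist(g_l(z),g_{l-1}(z))\le2^{-l}\dist(z,M\setminus G)^2,\quad z\in M.
\end{equation}
The map $g_l$ is a local diffeomorphism homotopic to $g_{l-1}$, hence a diffeomorphism, and $g_l(B_l)=g_{l-1}(B_l)$. An orbit of $g_l$ visits $B_l$ at most once, so it consists of a backward and a forward half-orbit of $g_{l-1}$. Thus $g_l$ is a model with the same sets $P$ and $W$, and it agrees with $g$ outside a compact subset of $W$.

The points at which we perturb are dictated by the packing procedure. Suppose that the basis set under consideration misses the domains chosen so far. The union $Z$ of their closures is closed in $W$ and invariant under the current map. By Baire's theorem, the basis set contains a point $x_0$ whose whole orbit $(x_m)$ lies in $G$. This orbit avoids $Z$. Choose $m_0$ so large that for $|m|\ge m_0$ the point $x_m$ lies in a linearizing chart at a point of $P$, in the region where no perturbation has been made. Perturb successively at the points $x_m$, $-m_0\le m<m_0$, in disjoint balls that avoid $Z$ and the rest of the orbit.

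Now take a sufficiently small coordinate ball centered at $x_0$. Its iterates with $|m|\le m_0$ are coordinate balls, and the other iterates arise from those with $|m|=m_0$ by homotheties in the linearizing charts. Only finitely many fixed charts are involved, so all these iterates satisfy \eqref{E:Balls} with a constant $\beta$ that is the same at every step. We add them to the collection. Later perturbations do not affect them.

By \eqref{E:Flat}, the maps $g_l$ converge uniformly to a map $f$. They are uniformly bi-Lipschitz, because $Dg_l\in\cU$ on the dense set $G$. So $f$ is a bi-Lipschitz homeomorphism, and it permutes a dense regular collection of wandering domains. It agrees with $g$ on the compact invariant set $M\setminus W$, which contains the non-wandering set of $g$. Hence $f$ has positive entropy.

It remains to check differentiability. If $y\notin G$, then $\dist(f(z),g(z))\le\dist(z,y)^2$ by \eqref{E:Flat}, so $f$ is differentiable at $y$. If $y\in G$, then $f=g+\sum_l w_l$ near $y$, and \eqref{E:Point} gives
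$$
|w_l(z)-w_l(y)|\le c_l|z-y|,\qquad c_l=\Phi(Dg_{l-1}(y))-\Phi(Dg_l(y))+2^{-l}\ge0.
$$
The series $\sum c_l$ telescopes, and its sum is at most $\Phi(Dg(y))+1$. Its tails bound the difference quotients at $y$ of the tails of $\sum w_l$. Hence $f$ is differentiable at $y$. Finally, $Df$ is everywhere invertible because $f$ is bi-Lipschitz, so $f^{-1}$ is differentiable everywhere as well.
\end{proof}

\section{Round wandering domains of Denjoy type}\label{S:Den}

\noindent
In this section we prove Theorem~\ref{T:Denjoy}. The idea is to blow up an orbit by adding to the identity a series of translates of one vector field, which behaves like $x/|x|$ at the origin. The field is made constant near the other points of the orbit, so that the singular terms do not interact.

For $x\in\T^n$, let $|x|$ be the distance from $x$ to $0$. Since $n\ge2$, the Borel--Cantelli lemma shows that for almost every $\tau$ the translation by $\tau$ is minimal and the points $x_m=m\tau$ satisfy
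\begin{equation}\label{E:Dioph}
|x_m|\ge c_0|m|^{-2/3},\quad m\ne0,
\end{equation}
for some $c_0>0$. Fix such $\tau$, and fix $\theta\in(0,1)$. Let $a_m=s\theta^{|m|}$, where $s>0$ is small. The constants below may depend on $\tau$, $\theta$ and $s$, but not on $N$.

\begin{lemma}\label{L:Field}
If $s$ is small enough, there are smooth maps $\xi_N\colon\T^n\to\R^n$, $N\ge1$, such that

\noindent{\rm(1)} $|\xi_N|\le1$, $\|D\xi_N(x)\|\le C/|x|$, and $\langle D\xi_N(x)v,v\rangle\ge-C|v|^2$;

\noindent{\rm(2)} $\xi_N$ is constant on $B(x_m,a_m^2)$ for $0<|m|\le2N$;

\noindent{\rm(3)} a subsequence of $(\xi_N)$ converges locally uniformly in $\T^n\setminus\{0\}$ to a map $\xi$, and $\xi(x)-x/|x|\to0$ as $x\to0$.
\end{lemma}

\begin{proof}
Let $B_m=B(x_m,a_m)$ for $m\ne0$. For small $s$, \eqref{E:Dioph} gives $a_m\le|x_m|/10$. Suppose that $m'\ne m$, $|m'|\ge|m|$ and $B_{m'}\cap B_m\ne\emptyset$. Then $c_0(2|m'|)^{-2/3}\le2a_m$, so $|m'|\ge\frac12(c_0/2a_m)^{3/2}$. For small $s$ it follows that
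\begin{equation}\label{E:Sep}
|m'|\ge2|m|\quad\text{and}\quad a_{m'}\le a_m^2/4.
\end{equation}

Choose a smooth non-decreasing function $t_m(\rho)$, equal to $0$ for $\rho\le2a_m^2$ and to $1$ for $\rho\ge a_m/2$, with $\rho\,t_m'(\rho)\le C/|m|$. This is possible because $\log(1/4a_m)\ge|m|\log(1/\theta)$. Define
$$
\kappa_m(x)=x_m+t_m(|x-x_m|)(x-x_m)\quad\text{on } B_m,
$$
and let $\kappa_m$ be the identity elsewhere. Then $\kappa_m(B_m)\subseteq B_m$, points are moved by at most $a_m$, and $\|D\kappa_m-t_mI\|\le C/|m|$. Let $K_N$ be the composition of the maps $\kappa_m$, $0<|m|\le2N$, applied in order of non-increasing $|m|$.

Follow a point $x$ through this composition. Call $m$ \emph{used} if the current point lies in $B_m$ when $\kappa_m$ is applied. If no index is used, then $K_N$ is the identity near $x$. Otherwise let $m_*$ be the last used index. The balls of two consecutive used indices intersect. So by \eqref{E:Sep}, along the used indices $|m|$ decreases and $a_m$ increases, each by a factor of at least $2$. Consequently,
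\begin{equation}\label{E:Chain}
K_N(x)\in B_{m_*},\quad|K_N(x)-x|\le2a_{m_*},\quad\|DK_N(x)-\mu I\|\le C/|m_*|
\end{equation}
for some $\mu\in[0,1]$. In particular, the maps $K_N$ are uniformly Lipschitz. Also $|x|\ge\frac7{10}|x_{m_*}|$, whence $|K_N(x)-x|\le|x|/2$. As $x\to0$ we have $|m_*|\to\infty$ and $a_{m_*}/|x_{m_*}|\to0$, so $|K_N(x)-x|=o(|x|)$ uniformly in $N$.

Now let $x\in B(x_m,a_m^2)$, where $0<|m|\le2N$. By induction, the ball of each index $m'$ used before $m$ meets $B_m$, and the total displacement up to that stage is at most $2a_{m'}\le a_m^2/2$. So the point is still in $B(x_m,2a_m^2)$ when $\kappa_m$ is applied, and it is sent to $x_m$. Thus $K_N$ is constant on $B(x_m,a_m^2)$.

Let $0\le\chi\le1$ be a smooth function, supported in $B(0,1/4)$ and equal to $1$ near $0$. Put
$$
\zeta_N(x)=\chi(x)\frac{x}{\sqrt{|x|^2+N^{-2}}},\qquad\xi_N=\zeta_N\circ K_N.
$$
The maps $\zeta_N$ satisfy (1), because the fraction is the gradient of a convex function. By \eqref{E:Chain} and \eqref{E:Dioph}, the matrix $D\xi_N(x)$ differs from $\mu D\zeta_N(K_N(x))$ by at most $C|m_*|^{2/3}/|m_*|\le C$. Together with $|K_N(x)|\ge|x|/2$, this gives (1) for $\xi_N$. Property (2) was shown above. Property (3) holds along any subsequence for which $K_N$ converges uniformly.
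\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Denjoy}]
We lift $\tau$ to $\R^n$ and regard each $\xi_N$ as a periodic map. Let $r_k=r_0\theta^{8|k|}$, $k\in\Z$, where $r_0\in(0,s^4)$ is small. Define maps of $\R^n$ by
$$
H_N(x)=x+\sum_{|k|\le N}r_k\,\xi_N(x-x_k),\qquad G_N(x)=x+\tau+\sum_{|k|\le N}r_{k+1}\,\xi_N(x-x_k).
$$
They commute with integer translations, and
\begin{equation}\label{E:Shift}
|G_N(x)-H_N(x+\tau)|\le2r_N.
\end{equation}
If $r_0$ is small, Lemma~\ref{L:Field}\,(1) gives $\langle DH_Nv,v\rangle\ge|v|^2/2$. So $H_N$ is a diffeomorphism, and its inverse $\pi_N$ satisfies
\begin{equation}\label{E:Mono}
\langle\pi_N(y)-\pi_N(y'),y-y'\rangle\ge\tfrac12|\pi_N(y)-\pi_N(y')|^2.
\end{equation}
In particular, $\pi_N$ is $2$-Lipschitz.

Fix $x$ and put $T_k=D\xi_N(x-x_k)$ for $|k|\le N$. Call $k$ \emph{active} if $T_k\ne0$ and the distance from $x$ to $x_k$ in $\T^n$ is less than $\sqrt{r_k}$. At most one index is active. Indeed, suppose that $l$ is active, $k\ne l$ and $|k|\le|l|$. The distance in $\T^n$ from $x-x_k$ to $x_{l-k}$ is less than $\sqrt{r_l}\le s^2\theta^{4|l|}\le a_{l-k}^2$, so $T_k=0$ by Lemma~\ref{L:Field}\,(2).

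For small $r_0$, the sum of $r_k\|T_k\|$ over the inactive indices is at most $C\sum_k\sqrt{r_k}\le1/4$. An active index $l$ therefore satisfies $r_l|T_lv|\le|DH_Nv|+\frac54|v|$. Since $|v|\le2|DH_Nv|$, we obtain
$$
\sum_{|k|\le N}r_k|T_kv|\le4\,|DH_Nv|.
$$
Moreover, $|r_{k+1}-r_k|\le(\theta^{-8}-1)r_k$. It follows that $f_N=G_N\circ\pi_N$ satisfies
$$
\|Df_N-I\|\le4(\theta^{-8}-1).
$$
We may choose $\theta$ at the outset so that the right-hand side is at most $\epsilon/(1+\epsilon)$.

Pass to a subsequence along which Lemma~\ref{L:Field}\,(3) holds and $f_N\to f$, $\pi_N\to\pi$ uniformly. Then $f$ is a $(1+\epsilon)$-bi-Lipschitz homeomorphism. Both $f$ and $\pi$ descend to maps of $\T^n$ homotopic to the identity, and $\pi$ is surjective. By \eqref{E:Shift} we have $|\pi_N\circ f_N-\pi_N-\tau|\le4r_N$, so $\pi\circ f=\pi+\tau$.

We now find the fibers of $\pi$. Let $\pi(y)=x$ and $z_N=\pi_N(y)$. Then $z_N\to x$ and
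$$
y=z_N+\sum_{|k|\le N}r_k\,\xi_N(z_N-x_k).
$$
If $x\notin\Z\tau+\Z^n$, dominated convergence gives
$$
y=H(x):=x+\sum_{k\in\Z}r_k\,\xi(x-x_k),
$$
so the fiber is a point. If $x=x_l$, the same argument gives $|y-p_l|\le r_l$, where $p_l=x_l+\sum_{k\ne l}r_k\,\xi(x_l-x_k)$.

Conversely, let $e$ be a unit vector, and let $z\notin\Z\tau+\Z^n$ tend to $x_l$ in such a way that $(z-x_l)/|z-x_l|\to e$. Then $H(z)\to p_l+r_le$ by Lemma~\ref{L:Field}\,(3). So $\pi^{-1}(x_l)$ contains the sphere $\partial B(p_l,r_l)$. The fibers are also convex. Indeed, let $\pi(y_0)=\pi(y_1)=x$ and $y=(1-t)y_0+ty_1$ with $0\le t\le1$. Apply the limit of \eqref{E:Mono} with $y'=y_0$ and with $y'=y_1$, and take the same convex combination of the two inequalities. This gives $|\pi(y)-x|^2\le0$. Hence $\pi^{-1}(x_l)=\overline{B(p_l,r_l)}$.

The images of these balls in $\T^n$ are pairwise disjoint, and $f$ sends the $l$th to the $(l+1)$st. An open set that missed all of them would be mapped by $\pi$ injectively into the complement of the dense orbit $\{x_k\}$. This contradicts invariance of domain, so the balls are dense. Finally, $f$ has wandering domains, so it is not conjugate to a translation. Thus $f$ is of Denjoy type.
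\end{proof}

\end{document}
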